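\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}[te]{Claim}
\newtheorem{rem}[te]{Remark}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill $\Box$ \par \vspace*{2mm}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf THE TITCHMARSH CONVOLUTION THEOREM\\[1mm]
AND STANDARD IDEALS\\[1mm]
ON DENSE SUBGROUPS OF THE REAL LINE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Let $G$ be a dense subgroup of the real line, taken with the discrete topology.
Domar proved the Titchmarsh formula $\inf\supp (f*g)=\inf\supp f+\inf\supp g$ for
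boundedly supported $f,g\in\ell^2(G)$ and left open the case $f\in\ell^1$,
$g\in\ell^p$, $p>2$. We show that the formula fails for each $p>2$ and each $G$.
It follows that the right translations of $\ell^p(G\cap[0,1])$ have only the
standard invariant subspaces iff $p=2$, and that the algebra $\ell^1(\Q^+,\omega)$
has a non-standard closed ideal whenever the weight $\omega$ is bounded on some
interval. We also construct a radical weight on $\Q^+$ for which all closed
ideals are standard.

\noindent
{\sl 2020 Mathematics Subject Classification}: 42A85, 43A20, 46J45, 47A15.\\
{\sl Keywords}: Titchmarsh convolution theorem, discrete real line, invariant
subspace, radical weight, standard ideal.
\end{abstract}

\section{Introduction}\label{S1}
The theorem of Titchmarsh \cite{Tit} says that compactly supported integrable
functions on the line satisfy
\begin{equation}\label{E1}
\alpha(f*g)=\alpha(f)+\alpha(g),
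\end{equation}
where $\alpha(f)=\inf\supp f$ and $\alpha(0)=\infty$. By duality, it describes the
subspaces of $L^p[0,1]$, $1\leq p<\infty$, which are invariant under right
translations. For its extensions to weighted spaces over $\R$ and $\Z$ see
\cite{Dom1,Bor}.

In this paper $G$ is a dense subgroup of $\R$ (for example, $\Q$ or $\R$ itself)
with the discrete topology and the counting measure. Thus
$\supp f=\{s\in G:f(s)\neq0\}$ and $(f*g)(t)=\sum_{s\in G}f(s)g(t-s)$. The elements
of $\ell^1(G)$ are measures on $\R$, so for boundedly supported $f,g\in\ell^1(G)$
formula (\ref{E1}) is classical. In 1989 Domar \cite{Dom2} extended it to
$f,g\in\ell^2$ and left open the question whether it is enough to assume that
$f\in\ell^1$ and $g\in\ell^p$, where $p>2$. We know of no later progress on this
question, even for $p=\infty$. Our main result gives a negative answer, by one
pair of functions which works for all exponents.

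\begin{te}\rm\label{T1}
For each dense subgroup $G$ of $\R$ there are functions $f,g:G\to\R$ such that

(a) $f\geq0$, $\supp f\subset(0,1)$, $\alpha(f)=0$ and $f\in\ell^r(G)$, for each $r>0$;

(b) $\supp g\subset[0,\infty)$, $g(0)=1$ and $\sum_{s\leq L}|g(s)|^p<\infty$, for each
$p>2$ and each $L\in\R$;

(c) $(f*g)(t)=0$, for each $t\in G$.
\end{te}
Replacing the values of $g$ outside $[0,1]$ by zero we obtain boundedly supported
functions satisfying $\alpha(f)+\alpha(g)=0$ and $\alpha(f*g)\geq1$. Together with
Domar's theorem this gives the exact range of validity of (\ref{E1}): if
$p,q\in[1,\infty]$ and $1/p+1/q\geq1$, so that the convolution is defined, then
(\ref{E1}) holds for all boundedly supported $f\in\ell^p(G)$ and $g\in\ell^q(G)$ iff
$p\leq2$ and $q\leq2$.

For the applications let $G^+=G\cap[0,\infty)$, let $1\leq p<\infty$ and let $p'$ be
the conjugate exponent. A {\it weight} is a function $\omega:G^+\to(0,\infty)$ such
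that $\omega(0)=1$ and $\omega(s+t)\leq\omega(s)\omega(t)$; it is {\it radical} iff
$\omega(nt)^{1/n}\to0$, for each $t>0$. We consider the spaces
$$
\ell^p(D,\omega)=\{f:D\to\mathbb C\;:\;\|f\omega\|_p<\infty\},
$$
where either $D=G^+$ and $\omega$ is a weight, or $D=G\cap[0,1]$ and $\omega=1$ (then
we write $\ell^p(D)$). Functions on $D$ are extended to $G$ by zero and, for
$t\in G^+$, the {\it right translation} $T_t$ is the bounded operator given by
$(T_tf)(s)=f(s-t)$, $s\in D$. An {\it invariant subspace} is a closed subspace
invariant under all $T_t$. It is {\it standard} iff it is of the form
$\{f:\supp f\subset S\}$, where $S$ is a final segment of $D$.

\begin{te}\rm\label{T2}
If $G$ is a dense subgroup of $\R$ and $1\leq p<\infty$, then the following
conditions are equivalent:

(a) (\ref{E1}) holds for all boundedly supported $f\in\ell^p(G)$ and $g\in\ell^{p'}(G)$;

(b) Each invariant subspace of $\ell^p(G\cap[0,1])$ is standard;

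(c) $p=2$.
\end{te}
The space $\ell^1(G^+,\omega)$ is a Banach algebra under convolution (see
\cite{Gro,DD}), and its invariant subspaces are its closed ideals. For the
corresponding algebras $\ell^1(\Z^+,\omega)$ and $L^1(\R^+,\omega)$, regular radical
weights such as $e^{-t^2}$ admit only standard closed ideals \cite{Dom1}, while
the non-standard ideals of Thomas \cite{Tho} and of Dales and McClure \cite{DM}
come from specially constructed weights. Over the rationals the roles of regular
and irregular weights are reversed.

\begin{te}\rm\label{T3}
Let $G$ be a dense subgroup of $\R$.

(a) Let $\omega$ be a weight which is bounded on $G\cap(x,y)$, for some $0\leq x<y$.
Then $\ell^p(G^+,\omega)$ has a non-standard invariant subspace, for each
$p\in[1,\infty)\setminus\{2\}$, and $\ell^1(G^+,\omega)$ has a non-zero closed ideal
containing no non-zero function of finite support.

(b) If $G\subset\Q$, then there is a radical weight $\omega$ such that all invariant
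subspaces of $\ell^p(G^+,\omega)$ are standard, for each $p\in[1,\infty)$.
\end{te}
In particular, $\ell^1(\Q^+,e^{-t^2})$ has non-standard closed ideals. We have not
found in the literature a radical weight on $\Q^+$ for which the existence of such
ideals had been decided.

Theorem \ref{T1} is proved in Section \ref{S4}, by iteration of a construction
given in Section \ref{S3}. In Theorem \ref{T2}, the implication
(c) $\Rightarrow$ (a) is Domar's theorem, and we include its proof in Section
\ref{S2}. The implication (a) $\Rightarrow$ (b) is checked at the end of the present
section, and (b) $\Rightarrow$ (c) is obtained in Section \ref{S5}, together with
Theorem \ref{T3}(a). Section \ref{S6} contains the proof of Theorem \ref{T3}(b).

We will need the classical theorem in its version for distributions (see
\cite{Hor}, Theorem 4.3.3) and the usual duality argument.

\begin{te}[Titchmarsh, Lions]\rm\label{T4}
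Formula (\ref{E1}) holds for all compactly supported distributions $f$ and $g$ on $\R$.
\end{te}
The dual of $\ell^p(D,\omega)$ is $\ell^{p'}(D,1/\omega)$, with the pairing
$\langle f,h\rangle=\sum_sf(s)h(s)$, and
\begin{equation}\label{E2}\textstyle
\langle T_tf,h\rangle=\sum_{s\in G}f(s)h(s+t).
\end{equation}

\begin{fac}\rm\label{F1}
All invariant subspaces of $\ell^p(D,\omega)$ are standard, if the following holds:

($*$) whenever $f\in\ell^p(D,\omega)$, $h\in\ell^{p'}(D,1/\omega)$ and $f(a)h(b)\neq0$ for
some $a<b$, there is $t\in G$, $t>0$, such that $\langle T_tf,h\rangle\neq0$.
\end{fac}
\pf
Let $V$ be an invariant subspace. Then $S=\bigcup_{f\in V}\supp f$ is a final
segment of $D$. Let $h$ annihilate $V$. By ($*$), $h(b)=0$ for each $b\in S$ which
is not the least element of $S$. If $S$ has a least element $a$, we take $f\in V$
with $f(a)\neq0$ and obtain $0=\langle f,h\rangle=f(a)h(a)$. Thus $h$ vanishes on
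$S$ and, by the Hahn--Banach theorem, $V=\{f:\supp f\subset S\}$.
\epf

Now assume (a) of Theorem \ref{T2} and let $f,h,a,b$ be as in ($*$), for
$D=G\cap[0,1]$. For $g(s)=h(-s)$ we have
$\alpha(f*g)=\alpha(f)+\alpha(g)\leq a-b<0$. So there is $t>0$ such that
$(f*g)(-t)\neq0$ and, by (\ref{E2}), this number is $\langle T_tf,h\rangle$. Hence
($*$) is true, which proves (a) $\Rightarrow$ (b).

\section{Supports of square summable functions}\label{S2}
The result of this section is due to Domar \cite{Dom2}, and so is the method of
transferring the problem to the line with its usual topology. It is not used in
the proofs of Theorems \ref{T1} and \ref{T3}.

\begin{te}[Domar]\rm\label{T5}
Formula (\ref{E1}) holds for all boundedly supported $f,g\in\ell^2(G)$.
\end{te}
\pf
The inequality ``$\geq$'' is evident. For the converse we can assume that
$f,g\neq0$ and, since the supports are countable, that $G$ is countable. Let $K$ be
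the compact dual group of $G$, with its Haar probability measure. The Dirac
measures $\delta_s$ have the same norm in the Sobolev space $H^{-1}(\R)$. So the
orthogonal series
$$\textstyle
U_h(\chi)=\sum_{s\in G}h(s)\chi(s)\delta_s,\qquad \chi\in K,
$$
defines a bounded operator $h\mapsto U_h$ from $\ell^2(G)$ to $L^2(K;H^{-1}(\R))$. For
a test function $\varphi$, the Fourier coefficients of the function
$\chi\mapsto\langle U_h(\chi),\varphi\rangle$ are $h(s)\varphi(s)$, $s\in G$. The
vanishing of a distribution on an open set is decided by countably many test
functions. Hence $U_h(\chi)$ vanishes on a given open set for almost all $\chi$ iff
$h$ vanishes on it. In particular, $U_f(\chi)$ and $U_g(\chi)$ have compact supports,
for almost all $\chi$.

For $x\in\R$ let $e_x\in K$ be given by $e_x(s)=e^{ixs}$. For almost all $\chi$, the
distribution $U_h(\chi e_x)$ is the product of $U_h(\chi)$ and the function
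$s\mapsto e^{ixs}$. So, for $c\in\R$, the measurable set
$A_c=\{\chi:\alpha(U_h(\chi))\geq c\}$ is invariant, modulo null sets, under each
$e_x$. Since the $e_x$ form a dense subgroup of $K$, the measure of $A_c$ is 0 or 1
and, by the previous paragraph, it is 1 iff $c\leq\alpha(h)$. Thus
\begin{equation}\label{E3}
\alpha(U_h(\chi))=\alpha(h),\ \mbox{ for almost all }\chi .
\end{equation}

By the Fourier transform and the Cauchy--Schwarz inequality, for each test function
$\varphi$ we have
$|\langle u*v,\varphi\rangle|\leq C_\varphi\|u\|_{H^{-1}}\|v\|_{H^{-1}}$. So the function
$\chi\mapsto\langle U_f(\chi)*U_g(\chi),\varphi\rangle$ belongs to $L^1(K)$ and depends
continuously on $f,g\in\ell^2(G)$. Its Fourier coefficients are $(f*g)(t)\varphi(t)$,
$t\in G$, since this is true for finitely supported $f$ and $g$. They all vanish if
$\varphi$ is supported in $(-\infty,\alpha(f*g))$, and therefore
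$\alpha(U_f(\chi)*U_g(\chi))\geq\alpha(f*g)$, for almost all $\chi$. By Theorem
\ref{T4} and (\ref{E3}) we obtain $\alpha(f)+\alpha(g)\geq\alpha(f*g)$.
\epf

\section{Functions with left-finite supports}\label{S3}
Let $\F$ be the set of all $h:G\to\R$ such that $\supp h\cap(-\infty,L]$ is finite,
for each $L\in\R$. It is a commutative ring under convolution, and we write products
in $\F$ by juxtaposition. If $\delta_s$ denotes the characteristic function of
$\{s\}$, then $1=\delta_0$ is the unit of $\F$ and $\delta_s^{-1}=\delta_{-s}$. All zeroth
powers are equal to 1. A family in $\F$ is {\it summable} iff for each $L$ only
finitely many of its members $h$ satisfy $\alpha(h)\leq L$. For a function $h$ on $G$,
$1\leq p<\infty$ and $L\in\R$ let
$$\textstyle
\|h\|_{p,L}=\big(\sum_{s\leq L}|h(s)|^p\big)^{1/p}.
$$
The following properties are immediate, since only finite sums occur below each $L$.

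\begin{fac}\rm\label{F2}
Let $h,h_1,h_2\in\F$. Then

(a) $\alpha(h_1h_2)\geq\alpha(h_1)+\alpha(h_2)$ and $\|\delta_sh\|_{p,L}=\|h\|_{p,L-s}<\infty$;

(b) Sums of summable families belong to $\F$, and they can be regrouped and
multiplied term by term;

(c) If $\alpha(h)>0$, then $1+h$ is invertible in $\F$ and $(1+h)^{-1}=\sum_{n\geq0}(-h)^n$.
\end{fac}

\begin{lem}\rm\label{L1}
Let $J\subset\R$ be a non-empty open interval, $A\subset\R$ a finite set and
$m,N\in\N$. Then there are distinct $\theta_1,\dots,\theta_m\in G\cap J$ such that
$\sum_jn_j\theta_j\notin A$, for each non-zero vector $(n_1,\dots,n_m)\in\Z^m$ satisfying
$\max_j|n_j|\leq 2N$.
\end{lem}
\pf
We choose the points one by one. If $\theta_1,\dots,\theta_{j-1}$ are chosen, then the
requirement of distinctness and the vectors whose last non-zero entry is $n_j$
exclude finitely many values of $\theta_j$. But $G\cap J$ is infinite.
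\epf

The next lemma is the main step. We add to $f$ a mass $\varepsilon$, spread evenly over
$m$ independent points, and compensate for it by multiplying $g$ by $m$ geometric
series. Averages of independent characters are combined with Riesz-type products
also in the work of Lev and Olevskii \cite{LO} on cyclic vectors in $\ell^p(\Z)$,
where the exponent 2 is again the threshold. Here the product must be supported
by a half-line, and this requires control of all the functions $f^kg$ at once.

\begin{lem}\rm\label{L2}
Let $0<\tilde b<\tilde a<b<a$, $\varepsilon>0$ and $m,M\in\N$. Let $f,g\in\F$, where
$\alpha(f)\geq a$ and $\alpha(g)\geq0$, and let $z=f/\varepsilon$. Then there are distinct
$\theta_1,\dots,\theta_m\in G\cap(\tilde a,b)$ such that, for $u_j=\delta_{\theta_j}$, the
functions
\begin{equation}\label{E4}
\tilde f=f+\frac{\varepsilon}{m}\sum_{j=1}^mu_j
\quad\mbox{ and }\quad
\tilde g=g\prod_{j=1}^m(1+zu_j^{-1})^{-1}
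\end{equation}
belong to $\F$ and have the following properties:

(a) $\alpha(\tilde f)\geq\tilde a$, $\alpha(\tilde g)\geq0$ and $\tilde g(0)=g(0)$;

(b) If $1\leq p<\infty$, $0<L\leq M$, $C>0$, $0<\sigma<1$ and
\begin{equation}\label{E5}
\|z^ig\|_{p,L+ib}\leq C\sigma^i,\ \mbox{ for all integers } i\geq0,
\end{equation}
then for all integers $k\geq0$ we have
\begin{equation}\label{E6}
\|\tilde f^k\tilde g\|_{p,L+k\tilde b}\leq
C(1-\sigma^p)^{-m/p}\Big(\frac{4L\,\varepsilon\,m^{1/p-1}}{\tilde a-\tilde b}\Big)^k .
\end{equation}
\end{lem}
\pf
We fix an integer $N\geq\max\{M/(a-b),M/(\tilde a-\tilde b)\}$ and the finite set
$$\textstyle
E=\bigcup_{i=0}^N\big(\supp(z^ig)\cap(-\infty,M+ib]\big).
$$
Let $\theta=(\theta_1,\dots,\theta_m)$ be given by Lemma \ref{L1}, for $J=(\tilde a,b)$ and
$A=E-E$.

(a) We have $\alpha(zu_j^{-1})\geq a-b>0$. By Fact \ref{F2}, $\tilde g$ is a well defined
element of $\F$ and $\alpha(\tilde g-g)>0$. The statement about $\tilde f$ is clear.

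(b) If $k>L/(\tilde a-\tilde b)$, then
$\alpha(\tilde f^k\tilde g)\geq k\tilde a>L+k\tilde b$ and the left-hand side of
(\ref{E6}) is zero. So we fix an integer $k$ such that
\begin{equation}\label{E7}
0\leq k\leq L/(\tilde a-\tilde b)\leq N .
\end{equation}
For $\beta\in\Z^m$ let $\beta^+$ and $\beta^-$ be its positive and negative part, so that
$\beta=\beta^+-\beta^-$, and let $|\beta^\pm|$ be the sum of the entries of $\beta^\pm$.
Let $B=\{\beta\in\Z^m:|\beta^+|\leq k\}$ and, for $\beta\in B$,
$$
i(\beta)=k-|\beta^+|+|\beta^-|
\quad\mbox{ and }\quad
h_\beta=\delta_{\beta\cdot\theta}\,z^{i(\beta)}g .
$$
Then $i(\beta)\geq|\beta^-|$. Hence $\alpha(h_\beta)\geq|\beta^-|(a-b)$ and the family
$(h_\beta)_{\beta\in B}$ is summable.

\begin{cla}\rm\label{C1}
$\tilde f^k\tilde g=(\varepsilon/m)^k\sum_{\beta\in B}c_\beta h_\beta$, where $c_\beta$ are
integers and $|c_\beta|\leq(2k)^k$.
\end{cla}
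\pf
By (\ref{E4}) we have $\tilde f=(\varepsilon/m)\sum_j(u_j+z)$ and, hence,
\begin{equation}\label{E8}
\tilde f^k\tilde g=\Big(\frac{\varepsilon}{m}\Big)^k g\sum_{\varphi}\prod_{j=1}^m
(u_j+z)^{\kappa_j}(1+zu_j^{-1})^{-1},
\end{equation}
where $\varphi$ runs over all maps $\{1,\dots,k\}\to\{1,\dots,m\}$ and
$\kappa_j=\kappa_j(\varphi)$ is the size of $\varphi^{-1}[\{j\}]$. The $j$-th factor in
(\ref{E8}) is equal to
$$
\sum_{n\leq0}(-1)^nu_j^nz^{-n},\quad\mbox{ if }\kappa_j=0,
$$
and, since $u_j+z=u_j(1+zu_j^{-1})$, it is equal to
$$
u_j(u_j+z)^{\kappa_j-1}=\sum_{n=1}^{\kappa_j}\binom{\kappa_j-1}{n-1}u_j^nz^{\kappa_j-n},
\quad\mbox{ if }\kappa_j\geq1 .
$$
We multiply out, denoting by $\beta_j$ the index $n$ chosen in the $j$-th factor. The
product corresponding to $\varphi$ becomes a sum of terms
$c_{\varphi,\beta}\,\delta_{\beta\cdot\theta}\,z^{i(\beta)}$, where
$|c_{\varphi,\beta}|\leq\prod_j2^{\kappa_j}=2^k$. Each $\beta$ which occurs satisfies
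$|\beta^+|\leq\sum_j\kappa_j=k$ and
$$
\{j:\beta_j>0\}=\ran\varphi .
$$
Thus $\beta$ determines the range of $\varphi$, which has at most $k$ elements. So a
given $\beta$ occurs for at most $k^k$ maps $\varphi$, and
$c_\beta=\sum_\varphi c_{\varphi,\beta}$ satisfies $|c_\beta|\leq(2k)^k$.
\epf

\begin{cla}\rm\label{C2}
The sets $S_\beta=\supp h_\beta\cap(-\infty,L+k\tilde b]$, $\beta\in B$, are pairwise
disjoint and $\|h_\beta\|_{p,L+k\tilde b}\leq C\sigma^{|\beta^-|}$, for each $\beta\in B$.
\end{cla}
\pf
Let $\beta\in B$ and $i=i(\beta)$. Since $\tilde b<\theta_j<b$, we have
$\beta\cdot\theta\geq|\beta^+|\tilde b-|\beta^-|b$ and, since $|\beta^+|\leq k$,
\begin{equation}\label{E9}
L+k\tilde b-\beta\cdot\theta\leq L+(k-|\beta^+|)\tilde b+|\beta^-|b\leq L+ib .
\end{equation}
By Fact \ref{F2}(a), (\ref{E9}) and (\ref{E5}) we obtain
$\|h_\beta\|_{p,L+k\tilde b}\leq\|z^ig\|_{p,L+ib}\leq C\sigma^i\leq C\sigma^{|\beta^-|}$.

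Let $t\in S_\beta$ and $s=t-\beta\cdot\theta$. Then $s\in\supp(z^ig)$ and, by (\ref{E9}),
$ia\leq s\leq L+ib$. So $i\leq M/(a-b)\leq N$ and $s\in E$. Also, by (\ref{E7}), we have
$|\beta_j|\leq\max\{k,i\}\leq N$, for all $j$. If $t$ belongs to $S_\gamma$ as well, where
$\gamma\in B$, then the same holds for $\gamma$. Thus $(\beta-\gamma)\cdot\theta\in E-E$ and
$\max_j|\beta_j-\gamma_j|\leq2N$ which, by the choice of $\theta$, implies $\beta=\gamma$.
\epf

\noindent
A vector $\beta\in B$ is determined by $\beta^+$ and $\beta^-$. Since $\beta^+$ is a sum of
$k$ vectors, each of which is either zero or a standard basis vector, there are at
most $(m+1)^k\leq(2m)^k$ possibilities for $\beta^+$. The sum of the numbers
$\sigma^{p|\nu|}$ over all $\nu\in\{0,1,2,\dots\}^m$ is $(1-\sigma^p)^{-m}$. So Claims
\ref{C1} and \ref{C2} give
$$
\|\tilde f^k\tilde g\|_{p,L+k\tilde b}^p
\leq\Big(\frac{2k\varepsilon}{m}\Big)^{kp}\sum_{\beta\in B}C^p\sigma^{p|\beta^-|}
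\leq\Big(\frac{2k\varepsilon}{m}\Big)^{kp}(2m)^k\,C^p(1-\sigma^p)^{-m}.
$$
Taking the $p$-th root and using $2^{1/p}\leq2$ and (\ref{E7}), we obtain (\ref{E6}).
\epf

\section{Zero divisors supported by a half-line}\label{S4}
\noindent{\bf Proof of Theorem \ref{T1}.}
For $n\geq0$ let
$$
a_n=\frac1{2n+1},\qquad b_n=\frac1{2n+2},\qquad\varepsilon_n=2^{-n^{3/2}} .
$$
Thus $a_0>b_0>a_1>b_1>\dots$. By recursion we define $f_n,g_n\in\F$ satisfying
\begin{equation}\label{E10}
\alpha(f_n)\geq a_n,\qquad\alpha(g_n)\geq0,\qquad g_n(0)=1 .
\end{equation}
Let $f_0=0$ and $g_0=\delta_0$. If $f_n$ and $g_n$ are defined, we apply Lemma \ref{L2}
to them, with
$$
(a,b,\tilde a,\tilde b)=(a_n,b_n,a_{n+1},b_{n+1}),\quad
\varepsilon=\varepsilon_{n+1},\quad m=2^{n+1},\quad M=n+1,
$$
and put $f_{n+1}=\tilde f$ and $g_{n+1}=\tilde g$. By Lemma \ref{L2}(a), condition
(\ref{E10}) is preserved. Note that the construction does not depend on $p$ or $L$.

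\begin{cla}\rm\label{C3}
The sequence $(f_n)$ converges in $\ell^1(G)$ to a function $f$ satisfying (a) of
Theorem \ref{T1}.
\end{cla}
\pf
For $n\geq1$, the function $f_n-f_{n-1}$ takes the value $2^{-n}\varepsilon_n$ at $2^n$
points of the interval $(\frac1{2n+1},\frac1{2n})$ and vanishes elsewhere. These
intervals are disjoint, lie in $(0,1)$ and accumulate at 0. Finally,
$\sum_n2^{n(1-r)}\varepsilon_n^r<\infty$, for each $r>0$.
\epf

\begin{cla}\rm\label{C4}
For each $p\in(2,\infty)$ and each $L>0$ we have $\sup_n\|g_n\|_{p,L}<\infty$ and
$\lim_n\|f_ng_n\|_{p,L}=0$.
\end{cla}
\pf
Let
$$
\rho_n=\frac{4L\,\varepsilon_n\,2^{n(1/p-1)}}{a_n-b_n}
\quad\mbox{ and }\quad
\sigma_n=\frac{\rho_n}{\varepsilon_{n+1}} .
$$
Since $1/(a_n-b_n)=(2n+1)(2n+2)$ and $\varepsilon_n/\varepsilon_{n+1}=2^{O(\sqrt n)}$, we have
$\rho_n\to0$ and $2^{n+1}\sigma_n^p=2^{n(2-p)+O(\sqrt n)}$. So, since $p>2$,
\begin{equation}\label{E11}\textstyle
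\sum_n2^{n+1}\sigma_n^p<\infty .
\end{equation}
We fix $n_0\geq L$ such that $\sigma_n\leq1/2$, for all $n\geq n_0$, and find numbers
$C_n>0$, $n\geq n_0$, satisfying
\begin{equation}\label{E12}
\|f_n^kg_n\|_{p,L+kb_n}\leq C_n\rho_n^k,\ \mbox{ for all integers }k\geq0 .
\end{equation}
The left-hand side of (\ref{E12}) is finite for each $k$ and, by (\ref{E10}), it is
zero for $k>L/(a_n-b_n)$. So (\ref{E12}) holds for $n=n_0$, if $C_{n_0}$ is large
enough. Suppose that it holds for some $n\geq n_0$. Then (\ref{E5}) is true for
$z=f_n/\varepsilon_{n+1}$, $g=g_n$, $b=b_n$, $C=C_n$ and $\sigma=\sigma_n$. Since
$L\leq n+1$, Lemma \ref{L2}(b) gives (\ref{E12}) for $n+1$, with
$$
C_{n+1}=C_n(1-\sigma_n^p)^{-2^{n+1}/p}.
$$
As $(1-x)^{-1}\leq e^{2x}$ for $x\in[0,1/2]$, we have
$C_{n+1}\leq C_n\exp(2^{n+1}\sigma_n^p)$ and, by (\ref{E11}), the sequence $(C_n)$ is
bounded. The two assertions now follow from (\ref{E12}), for $k=0$ and $k=1$.
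\epf

\noindent
The set $\bigcup_n\supp g_n$ is countable and, by Claim \ref{C4}, the functions $g_n$
are uniformly bounded on each half-line $(-\infty,L]$. So some subsequence
$(g_{n_j})$ converges pointwise to a function $g:G\to\R$. By (\ref{E10}) we have
$\supp g\subset[0,\infty)$ and $g(0)=1$. By Claim \ref{C4} and Fatou's lemma,
$\|g\|_{p,L}<\infty$, for all $p>2$ and all $L$. Thus (b) is true.

For a proof of (c), let $t\in G$, $L>\max\{t,0\}$ and $C=\sup_n\|g_n\|_{3,L}$. Then
$|g_n(t-s)|\leq C$, for all $n$ and all $s\in G^+$. So, by Claims \ref{C3} and \ref{C4},
$$
|(f*g_n)(t)|\leq\|f_ng_n\|_{3,L}+C\|f-f_n\|_1\to0 .
$$
On the other hand, $(f*g_{n_j})(t)\to(f*g)(t)$, by dominated convergence. Hence
$(f*g)(t)=0$.
\epf

\begin{rem}\rm\label{R1}
By Theorem \ref{T5}, the function $g$ is not square summable on any interval $[0,L]$,
$L>0$.

In \cite{Dom2} the support theorem is considered on the discrete group $\R^n$, where
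it states that closed convex hulls of supports are added under convolution. Placing
$f$ and the restriction of $g$ to $[0,1]$ on a coordinate axis, we see that this
statement fails for the pair $\ell^1$, $\ell^p$, $p>2$, in every dimension.
\end{rem}

\section{Non-standard subspaces and ideals}\label{S5}
In this section $f$ and $g$ are the functions from Theorem \ref{T1}. The following
lemma, for $D=G\cap[0,1]$, gives the implication (b) $\Rightarrow$ (c) and completes the
proof of Theorem \ref{T2}.

\begin{lem}\rm\label{L3}
Let $p\in[1,\infty)\setminus\{2\}$ and let $\omega$ and $1/\omega$ be bounded on $G\cap[c,d]$,
for some $c<d$ in $D$. Then $\ell^p(D,\omega)$ has a non-standard invariant subspace.
\end{lem}
\pf
Let $(v,w)=(f,g)$, if $p<2$, and $(v,w)=(g,f)$, if $p>2$. We define
$$
F(s)=v(s-c)\quad\mbox{ and }\quad H(s)=w(d-s),\quad\mbox{ for }s\in G\cap[c,d],
$$
and $F(s)=H(s)=0$ otherwise. By (a) and (b) of Theorem \ref{T1} we have
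$F\in\ell^p(D,\omega)$ and $H\in\ell^{p'}(D,1/\omega)$. Since $v$ and $w$ vanish on
$(-\infty,0)$, by (\ref{E2}) for each $t\in G^+$ we have
$$
\langle T_tF,H\rangle=\sum_{c\leq s\leq d-t}v(s-c)\,w(d-t-s)=(f*g)(d-c-t)=0 .
$$
Thus $H$ annihilates the invariant subspace $V$ generated by $F$. Since
$\alpha(v)=\alpha(w)=0$, there are $a<b$ in $G\cap[c,d]$ such that $F(a)\neq0$ and
$H(b)\neq0$. Each standard subspace containing $F$ contains $\delta_b$, while
$\delta_b\notin V$. So $V$ is not standard.
\epf

\noindent{\bf Proof of Theorem \ref{T3}(a).}
We take $c<d$ in $G\cap(x,y)$. By submultiplicativity, $\omega$ is bounded on each of
the sets $j(d-c)+(G\cap[c,d])$, $j=0,1,2,\dots$, and, hence, on $G\cap[c,e]$, for each
$e>c$. Let $L>0$ and $e\in G$, where $e>L+c$. For $s\in G\cap[0,L]$ we have
$e-s\in[c,e]$ and $\omega(s)\geq\omega(e)/\omega(e-s)$. So $1/\omega$ is bounded on each
bounded subset of $G^+$, and the first assertion follows from Lemma \ref{L3}.

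Since $g$ and $1/\omega$ are bounded on bounded sets, for each $t\in G$ the functional
$h\mapsto(h*g)(t)=\sum_{0\leq s\leq t}h(s)g(t-s)$ is continuous on $\ell^1(G^+,\omega)$. Thus
$$
I=\{h\in\ell^1(G^+,\omega):h*g=0\}
$$
is an invariant subspace, that is, a closed ideal. It contains the non-zero function
$s\mapsto f(s-c)$, because $\omega$ is bounded on $G\cap[c,c+1]$. If the support of $h$
has a least element $a$, then $(h*g)(a)=h(a)g(0)\neq0$ and $h\notin I$. In particular,
$I$ contains no non-zero function of finite support.
\epf

\section{A weight with only standard ideals}\label{S6}
\noindent{\bf Proof of Theorem \ref{T3}(b).}
Finitely generated subgroups of $\Q$ are cyclic, so $G=\bigcup_{k\geq1}G_k$, where
$G_k=d_k\Z$, $d_k>0$ and $G_1\subset G_2\subset\dots$. Let $G_k^+=G_k\cap[0,\infty)$ and,
for $s\in G^+$, let $k(s)=\min\{k:s\in G_k\}$. For a sequence $0=R_1\leq R_2\leq\dots$,
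which will be chosen below, we define
$$
\eta_k(s)=s^2-(\max\{R_k-s,0\})^2
\quad\mbox{ and }\quad
\omega(s)=\exp(-\eta_{k(s)}(s)).
$$
The restriction of $\omega$ to $G_k^+$ depends only on $R_1,\dots,R_k$. Also,
\begin{equation}\label{E13}
\omega(s)\geq e^{-s^2},\ \mbox{ with equality if } s\in G_k \mbox{ and } s\geq R_k .
\end{equation}

\begin{cla}\rm\label{C5}
The function $\omega$ is a radical weight. If $s,t\in G^+$ and $k(t)\leq k(s)=l$, then
$\omega(s+t)/\omega(s)\leq e^{-t(R_l+s)}$.
\end{cla}
\pf
Let $k(t)\leq k(s)=l$. Then $k(s+t)\leq l$ and, since $\eta_1\geq\eta_2\geq\dots$, we have
$\omega(s+t)\leq\exp(-\eta_l(s+t))$. The derivative of $\eta_l$ at $x\geq0$ is
$2\max\{x,R_l\}$, so
$$
\omega(s+t)/\omega(s)\leq\exp\big(\eta_l(s)-\eta_l(s+t)\big)\leq\exp\big(-t\max\{2R_l,2s+t\}\big).
$$
The last number is at most $e^{-t(R_l+s)}$, and it is also at most
$e^{-t^2}\leq\omega(t)$. By symmetry, $\omega$ is submultiplicative. Clearly $\omega(0)=1$
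and, by (\ref{E13}), for $t>0$ and large $n$ we have $\omega(nt)^{1/n}=e^{-nt^2}\to0$.
\epf

\noindent
Let $\mathcal K_k$ be the set of all pairs $(f,h)$ of complex functions on $G_k^+$ such that

(K1) $|f|\leq1/\omega$ and $|h|\leq\omega$,

(K2) $|f(a)h(b)|\geq1/k$, for some $a,b\in G_k^+$ satisfying $a<b\leq k$.

\noindent
For $t\in G_k$, $t>0$, let $B_{k,t}(f,h)=\sum_{s\in G_k^+}f(s)h(s+t)$. The next claim is
a uniform version of the classical unicellularity of rapidly decreasing weighted
shifts, which goes back to Donoghue \cite{Don}.

\begin{cla}\rm\label{C6}
There is $\gamma_k>0$, which does not depend on $R_{k+1},R_{k+2},\dots$, such that for each
$(f,h)\in\mathcal K_k$ there is $t\in G_k$, $t>0$, satisfying $|B_{k,t}(f,h)|>\gamma_k$.
\end{cla}
\pf
Only finitely many pairs $a,b$ occur in (K2), so the set $\mathcal K_k$ is compact in
the topology of pointwise convergence. By (\ref{E13}), the series
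$\sum_{s\in G_k^+}\omega(s+t)/\omega(s)$ converges. So, by (K1), the functions $B_{k,t}$ are
well defined and continuous on $\mathcal K_k$. By compactness it is sufficient to show
that they have no common zero.

Suppose that $(f,h)\in\mathcal K_k$ is a common zero, and let $a_0=\min\supp f$. For
$t\in G_k$, $t>0$, let
$$
\mu(t)=\sup\{|h(v)|e^{v^2}:v\in G_k,\ v\geq a_0+t\}.
$$
By (K1) and (\ref{E13}), $\mu(t)$ is finite and $|f(s)|\leq e^{s^2}$. From
$B_{k,t}(f,h)=0$ we obtain $f(a_0)h(a_0+t)=-\sum_{s>a_0}f(s)h(s+t)$. Since
$s^2-(s+t)^2+(a_0+t)^2=a_0^2-2t(s-a_0)$, this implies
$$
|h(a_0+t)|\,e^{(a_0+t)^2}\leq\mu(t)\,\frac{e^{a_0^2}}{|f(a_0)|}\sum_{j\geq1}e^{-2tjd_k}.
$$
There is a positive $t_0\in G_k$ such that for all $t\geq t_0$ the right-hand side is at
most $\mu(t)/2\leq\mu(t_0)/2$. Thus $\mu(t_0)\leq\mu(t_0)/2$, that is, $\mu(t_0)=0$. So
$\supp h$ has a largest element $b_0$ and, by (K2), $b_0>a_0$. But then
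$B_{k,b_0-a_0}(f,h)=f(a_0)h(b_0)\neq0$, contrary to our assumption.
\epf

\noindent
Now we choose the sequence $(R_l)$ by recursion. If $R_1,\dots,R_{l-1}$ and the
corresponding numbers $\gamma_1,\dots,\gamma_{l-1}$ are fixed, we take $R_l\geq R_{l-1}$ so
large that
$$\textstyle
\sum_{s\in G_l^+}e^{-d_k(R_l+s)}\leq2^{-l}\gamma_k,\ \mbox{ for all }k<l .
$$
If $t\in G_k$ and $t>0$, then $t\geq d_k$ and Claim \ref{C5} gives
\begin{equation}\label{E14}
\sum_{s\in G^+\setminus G_k}\frac{\omega(s+t)}{\omega(s)}\leq\sum_{l>k}2^{-l}\gamma_k\leq\gamma_k .
\end{equation}
It remains to check condition ($*$) of Fact \ref{F1}. Let $f\in\ell^p(G^+,\omega)$,
$h\in\ell^{p'}(G^+,1/\omega)$ and $f(a)h(b)\neq0$, where $a<b$. We can assume that both
norms are at most 1, so that $|f|\leq1/\omega$ and $|h|\leq\omega$. If $k$ is large enough,
the restrictions of $f$ and $h$ to $G_k^+$ form an element of $\mathcal K_k$. Let $t$ be
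given by Claim \ref{C6}. By (\ref{E2}) and (\ref{E14}) we have
$$
|\langle T_tf,h\rangle|\geq|B_{k,t}(f,h)|-\sum_{s\in G^+\setminus G_k}\frac{\omega(s+t)}{\omega(s)}>0 .
$$
Thus ($*$) holds and all invariant subspaces of $\ell^p(G^+,\omega)$ are standard.
\epf

\begin{rem}\rm\label{R2}
For this weight the proper closed ideals of $\ell^1(G^+,\omega)$ correspond to the final
segments of $G\cap(0,\infty)$ and, hence, form a chain isomorphic to the Cantor set. By
Theorem \ref{T3}(a), each weight with only standard ideals is unbounded on every
interval. The proof above uses the fact that $G$ is a union of cyclic groups, and we
do not know whether such a weight exists for $G=\Z+\sqrt2\,\Z$.
\end{rem}

\end{document}
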